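\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sq}{\mathsf q}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Satisfiability thresholds of Gaussian matrix balancing in Schatten balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the threshold above which the first moment gives the exponential order of the number of signings that bring a sum of $n\sim\tau d^2$ Gaussian $d\times d$ matrices into a Schatten ball. For the operator norm this is the average-case matrix discrepancy problem of Kunisky and Zhang, for which Maillard proved non-matching satisfiability bounds. We obtain the exact satisfiability threshold for small margins and for margins near the spectral edge, and show that the first moment prediction is false on an intermediate interval. For every margin we locate the transition within a factor $2.78$. For the Schatten $p$-norm with $p$ finite, the first moment prediction is always false. The criterion is expressed by the logarithmic energy of a constrained equilibrium measure under free convolution.
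\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic task of discrepancy theory is to choose signs that bring a sum of given vectors into a given convex body. For independent Gaussian vectors and a cube, this is the symmetric binary perceptron. There, signings exist as soon as their expected number is exponentially large \cite{APZ19,PX21,ALS21}.

Motivated by the matrix Spencer problem, Kunisky and Zhang \cite{KZ23} introduced the noncommutative version, with Gaussian symmetric matrices and an operator norm ball. Maillard \cite{Mai25} studied its critical regime, where the number of matrices is proportional to the number of entries, and left open the location of the satisfiability threshold. This paper decides when the first moment gives that threshold, for the operator norm and for all other Schatten norms.

We set up the problem. Equip the real symmetric $d\times d$ matrices with the Euclidean norm $|W|^2=\frac d2\tr W^2$. The standard Gaussian measure $\gamma$ on this space is the Gaussian orthogonal ensemble (GOE), with limiting spectrum $[-2,2]$. Let $\|W\|_p=(d^{-1}\tr (W^2)^{p/2})^{1/p}$ for $1\le p<\infty$, and let $\|W\|_\infty$ be the operator norm. Write $K_\kappa=\{W:\|W\|_p\le\kappa\}$. For independent GOE matrices $W_1,\dots,W_n$, put
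$$
Z=\#\Big\{\sigma\in\{\pm1\}^n:\ \frac1{\sqrt n}\sum_{i=1}^n\sigma_iW_i\in K_\kappa\Big\}.
$$
We let $d\to\infty$ with $n/d^2\to\tau\in(0,\infty)$, and ``whp'' means with probability tending to one. We always assume $0<\kappa<\kappa_p$, where $\kappa_p$ is the $L^p$ norm of a semicircular variable on $[-2,2]$.

For a probability measure $\mu$ on $\R$, let $m_p(\mu)=\int|x|^p\dd\mu$ and
$$
\Sigma(\mu)=\iint\log|x-y|\,\mu(\dd x)\mu(\dd y),\qquad
\cI(\mu)=\tfrac14m_2(\mu)-\tfrac12\Sigma(\mu)-\tfrac38,
$$
with $\cI(\mu)=\infty$ if $m_2(\mu)=\infty$. The Ullman law $\omega_p$ on $[-1,1]$ has density $\frac p\pi\int_{|x|}^1t^{p-1}(t^2-x^2)^{-1/2}\dd t$, and $\omega_\infty$ denotes the arcsine law. Let
\begin{equation}\label{eq:nu}
\nu=\text{the dilation of }(1-s)\omega_2+s\omega_p\text{ by the factor }2\sqrt{1-s},
\end{equation}
where $s\in(0,1)$ is determined by $\|x\|_{L^p(\nu)}=\kappa$. For $p=\infty$ this says $s=1-\kappa^2/4$. Set
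\begin{equation}\label{eq:I}
I=\frac14\Big(\log\frac1{1-s}-s-\frac{s^2}2+\frac{s^2}p\Big),\qquad
\tau_1=\frac I{\log2},\qquad \theta=s^2+\frac{4s(1-s)}{p+2}.
\end{equation}
We will see that $d^{-2}\log\E Z\to\tau\log2-I$, so $Z=0$ whp for $\tau<\tau_1$. We say that \emph{the first moment bound is sharp} if $Z\ge1$ whp for every $\tau>\tau_1$.

For $p=\infty$, Maillard \cite{Mai25} found $\tau_1$ and used the second moment method to prove satisfiability above a larger value $\tau_2(\kappa)$. The two bounds do not meet, and $\tau_2$ stays away from zero as $\kappa\uparrow2$, while $\tau_1\to0$. Under a technical assumption, he also showed that the second moment method fails for $\tau<s^4/2$.

Our criterion compares two functions on $[0,1]$. Let $\nu_q$ be the free convolution of the dilation of $\nu$ by $\sqrt q$ with the semicircle law of variance $1-q$. With $N$ standard Gaussian and $\psi(r)=\E\log\cosh(r+\sqrt rN)-r/2$, define
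\begin{equation}\label{eq:taustar}
\Psi(q)=\cI(\nu_q),\qquad
\Phi(q)=\sup_{r\ge0}\Big\{\frac{rq}2-\psi(r)\Big\},\qquad
\tau_*=\sup_{0<q\le1}\frac{\Psi(q)}{\Phi(q)}.
\end{equation}

\begin{theorem}\label{th:count}
Let $1\le p\le\infty$ and $0<\kappa<\kappa_p$.
\begin{enumerate}
\item[(i)] If $\tau>\tau_*$, then $d^{-2}\log Z\to\tau\log2-I>0$ in probability.
\item[(ii)] If $\tau<\tau_*$, then $Z\le e^{-cd^2}\E Z$ whp. The constant $c>0$ is uniform for $\tau$ in compact subsets of $(0,\tau_*)$.
\end{enumerate}
Moreover, $\max\{\tau_1,\theta^2/2\}\le\tau_*\le(4\log2)\,\tau_1$.
\end{theorem}

The consequences for satisfiability are as follows.

\begin{theorem}\label{th:sat}
The first moment bound is sharp if and only if $\tau_*=\tau_1$. Otherwise there is $\delta>0$ such that $Z=0$ whp for all $\tau<\tau_1+\delta$.
\begin{enumerate}
\item[(i)] \emph{Operator norm.} Let $p=\infty$. There is $\kappa_0<2$ such that the bound is sharp for all $\kappa\in(0,\frac1{16}]\cup[\kappa_0,2)$. It is not sharp for any $\kappa\in[0.72,1.65]$.
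\item[(ii)] \emph{Other Schatten norms.} If $1\le p<\infty$, the bound is not sharp for any $\kappa$.
\end{enumerate}
\end{theorem}

Take $p=\infty$ and let $\kappa(\tau)$ be the inverse of the decreasing function $\kappa\mapsto\tau_1$. Since $\tau_1<2$ at $\kappa=1/16$, we get
$$
\frac1{\sqrt n}\min_{\sigma\in\{\pm1\}^n}\Big\|\sum_{i=1}^n\sigma_iW_i\Big\|_\infty\longrightarrow\kappa(\tau)\quad\text{in probability}
$$
for every $\tau\ge2$ and every sufficiently small $\tau>0$. Here $2-\kappa(\tau)\sim(12\tau\log2)^{1/3}$ as $\tau\downarrow0$. For arbitrary $\tau>0$, the left side lies asymptotically between $\kappa(\tau)$ and $\kappa(\tau/(4\log2))<2$. Thus any positive ratio $n/d^2$ suffices to shrink the spectrum macroscopically.

Two questions remain open. When $\tau_*>\tau_1$, we confine the satisfiability transition to $(\tau_1,\tau_*]$ but do not locate it. For $p=\infty$, we expect that $\tau_*=\max\{\tau_1,s^4/2\}$ for every $\kappa$, but we prove this only on the two outer intervals of Theorem \ref{th:sat}(i).

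The proof starts from the approach of Wang and Zeng \cite{WZ26} to volumes of Schatten balls. They reduce the measure of a spectral set to a constrained logarithmic energy, and solve that problem by Lagrange multipliers as a mixture of Ullman and arcsine laws. This gives \eqref{eq:nu}, which for $p=\infty$ also appears in \cite{DM08,Mai25}. We apply the same reduction along the Ornstein--Uhlenbeck flow started from the ball, and obtain $\Psi$. The mixture then explains the special role of $p=\infty$. Its arcsine part forces $\Psi(1)-\Psi(1-\varepsilon)\ge c\varepsilon^{2/3}$, whereas this difference is $O(\varepsilon)$ for finite $p$. The corresponding increment of $\Phi$ lies between these two orders.

The second moment method is replaced by a result on general convex bodies. Let $K\subset\R^M$ be a symmetric convex body, let $\gamma$ be the standard Gaussian measure, and let $X\sim\gamma(\,\cdot\mid K)$ and $N\sim\gamma$ be independent. Write $D_K(q)$ for the relative entropy of the law of $\sqrt qX+\sqrt{1-q}N$ with respect to $\gamma$. In particular, $D_K(1)=-\log\gamma(K)$.

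\begin{theorem}\label{th:general}
Let $K=K^{(n)}\subset\R^M$ be symmetric convex bodies with $M\le C_0n$. Suppose that $D_K/n$ converges pointwise on $[0,1]$ to a finite continuous function $\Theta$. Let $A$ be an $M\times n$ matrix of independent standard Gaussians.
\begin{enumerate}
\item[(i)] If $\Theta\le\Phi$ and $\varepsilon>0$, then whp at least $2^{n-2}\gamma(K)$ signings satisfy
$$\dist\big(A\sigma/\sqrt n,(1+\varepsilon)K\big)\le\varepsilon\sqrt n.$$
\item[(ii)] If $\Theta(q)>\Phi(q)$ for some $q$, there is $c>0$ such that whp at most $e^{-cn}2^n\gamma(K)$ signings satisfy $A\sigma/\sqrt n\in K$. The same $c$ serves for all such sequences with the same $C_0$ and a limit at least $\Theta$.
\end{enumerate}
\end{theorem}

The use of a planted model to detect the failure of the first moment comes from \cite{AC08,CKPZ18}. We analyze that model by the adaptive interpolation of Barbier and Macris \cite{BM19}, following \cite{BKMMZ19} and the Hamilton--Jacobi viewpoint of Mourrat \cite{Mou21}. In \cite{BKMMZ19} the constraint is a product over coordinates. Here log-concavity takes the place of that product structure. Free convolution has been used in a similar way for invariant matrix priors \cite{PBM24,XMZK25}.

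Section \ref{se:pre} collects the results that we quote. Section \ref{se:count} proves Theorem \ref{th:count} and then Theorem \ref{th:general}. Section \ref{se:sat} proves Theorem \ref{th:sat}.

\section{Preliminaries on logarithmic energy and log-concavity}\label{se:pre}

We write $\hat\mu_W$ for the empirical spectral measure of $W$. The first result is the large deviation principle of Ben Arous and Guionnet. The restriction on the norm in its lower bound is contained in the usual proof, which places the eigenvalues near the quantiles of $\mu$.

\begin{lemma}[\cite{BG97}; {\cite[Section 2.6.1]{AGZ10}}]\label{le:ldp}
Under $\gamma$, the measure $\hat\mu_W$ satisfies a large deviation principle in the weak topology, with speed $d^2$ and good rate function $\cI$. If $\operatorname{supp}\mu\subset(-T,T)$ and $O$ is a neighborhood of $\mu$, then
$$\liminf d^{-2}\log\gamma(\hat\mu_W\in O,\ \|W\|_\infty\le T)\ge-\cI(\mu).$$
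\end{lemma}

\begin{lemma}[{\cite[Lemmas 3.6 and 3.7]{WZ26}}]\label{le:eq}
Fix $s\in(0,1)$ and define $\nu$ by \eqref{eq:nu}. If $p<\infty$, then $\nu$ is the unique minimizer of $\cI+\lambda m_p$ for some $\lambda>0$. If $p=\infty$, it is the unique minimizer of $\cI$ among measures on $[-2\sqrt{1-s},2\sqrt{1-s}]$. In both cases $\cI(\nu)=I$ and $m_2(\nu)=1-\theta$.
\end{lemma}

Hence $\nu$ is the unique minimizer of $\cI$ under the constraint $\|x\|_{L^p(\mu)}\le\|x\|_{L^p(\nu)}$. By this uniqueness, the continuous map $s\mapsto\|x\|_{L^p(\nu)}$ is injective. It is therefore a homeomorphism from $(0,1)$ onto $(0,\kappa_p)$.

The next statements are due to Voiculescu and Biane. We have rescaled them to our parametrization. Let $G$ and $G_q$ be the Cauchy transforms of $\nu$ and $\nu_q$, so that $G(z)=\int(z-x)^{-1}\nu(\dd x)$.

\begin{lemma}[\cite{Voi93,Bia97}]\label{le:free}
Let $0<q<1$.
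\begin{enumerate}
\item[(i)] The measure $\nu_q$ has a density bounded by $1/(\pi\sqrt{1-q})$, and $G_q$ extends continuously from the upper half plane to $\R$. The odd function $\xi_q(x)=2\Re G_q(x)-x$ satisfies
\begin{equation}\label{eq:xi}
\int\frac{\xi_q(x)}{z-x}\,\nu_q(\dd x)=G_q(z)^2-zG_q(z)+1,\qquad z\notin\operatorname{supp}\nu_q.
\end{equation}
\item[(ii)] The function $\Psi$ is locally absolutely continuous on $(0,1]$, with $\Psi'(q)=\frac1{4q}\int\xi_q^2\,\dd\nu_q$. This derivative stays bounded as $q\uparrow1$ if $\nu$ has a density in $L^3$.
\item[(iii)] Put $z_q=\sqrt q\,z+(1-q)G(z)/\sqrt q$. If $z$ is to the right of $\operatorname{supp}\nu$ and $(1-q)|G'(z)|<q$, then $z_q$ is to the right of $\operatorname{supp}\nu_q$ and $G_q(z_q)=G(z)/\sqrt q$. Every real point where $\nu_q$ has positive density equals $z_q$ for some $z$ with $\Im z>0$, and the same identity holds there.
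\end{enumerate}
\end{lemma}

Expanding \eqref{eq:xi} at infinity gives $\int x\xi_q\dd\nu_q=1-m_2(\nu_q)=q\theta$. By Cauchy--Schwarz,
\begin{equation}\label{eq:linear}
\Psi'(q)\ge\frac{q\theta^2}{4(1-q\theta)}.
\end{equation}

Suppose that a probability measure $\mu$ has a log-concave density with respect to a Gaussian measure of covariance at most $v\,\mathrm{Id}$. Then, by \cite{BL76} and \cite[Section 2.2]{Led01},
\begin{equation}\label{eq:conc}
\Var_\mu\phi\le v\int|\nabla\phi|^2\dd\mu,\qquad
\mu\big(\dist(\cdot,\mathcal G)>r\big)\le\frac{e^{-r^2/(4v)}}{\mu(\mathcal G)}.
\end{equation}
Finally, for a symmetric convex body $K$ and $t>0$, let
$$f_t(x)=\PP(x+\sqrt tN\in K)/\gamma(K).$$
This function is even, and it is log-concave by Pr\'ekopa's theorem. The function $\log f_t(x)+|x|^2/(2t)$ is convex, being a log-Laplace transform. Therefore
\begin{equation}\label{eq:ft}
-t^{-1}\mathrm{Id}\preceq\nabla^2\log f_t\preceq0,\qquad|\nabla\log f_t(x)|\le|x|/t.
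\end{equation}
By reversibility of the Ornstein--Uhlenbeck semigroup, $\sqrt qX+\sqrt{1-q}N$ has density $y\mapsto f_{1-q}(\sqrt q\,y)$ with respect to $\gamma$.

\section{Number of signings}\label{se:count}

We state two propositions and two lemmas, and deduce Theorem \ref{th:count} from them and Theorem \ref{th:general}. The proofs follow in Sections \ref{ss:prop} and \ref{ss:lem}.

\begin{proposition}\label{pr:entropy}
For every $q\in[0,1]$, we have $d^{-2}D_{K_\kappa}(q)\to\Psi(q)$. In particular, $d^{-2}\log\gamma(K_\kappa)\to-I$.
\end{proposition}

Theorem \ref{th:general}(i) leaves an error that is small in Euclidean norm but may have large eigenvalues. A few additional matrices remove it.

\begin{proposition}\label{pr:repair}
Fix $\delta\in(0,1)$ and let $k=\lceil\delta n\rceil$. For a deterministic symmetric matrix $B$ with $|B|\le\delta\sqrt n/4$, whp there is $\sigma\in\{\pm1\}^k$ with
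$$\Big\|B+n^{-1/2}\sum_{i\le k}\sigma_iW_i\Big\|_\infty\le3\sqrt\delta.$$
The probability tends to one uniformly in $B$.
\end{proposition}

\begin{lemma}\label{le:decay}
For every symmetric convex body $K$, the function $D_K$ is convex on $[0,1]$, and $D_K(q)/q^2$ is nondecreasing.
\end{lemma}

Both properties pass to the limits $\Theta$ and $\Psi$. Together with Lemma \ref{le:free}(ii), this shows that $\Psi$ is continuous on $[0,1]$.

\begin{lemma}\label{le:phi}
The map $2\psi'$ is an increasing $C^1$ diffeomorphism from $[0,\infty)$ onto $[0,1)$. The function $\Phi$ is convex and continuous on $[0,1]$. It satisfies $\Phi(1)=\log2$, $\Phi(q)\sim q^2/4$ as $q\downarrow0$, and $\Phi'(q)\to\infty$ as $q\uparrow1$. For all $q$,
$$\Phi(q)\ge q^2/4,\qquad\Phi(q)\ge\log2-1.55(1-q)^{2/3}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:count}]
Taking $q=1$ in \eqref{eq:taustar} gives $\tau_*\ge\tau_1$. By \eqref{eq:linear} we have $\Psi(q)\ge q^2\theta^2/8$, so letting $q\downarrow0$ gives $\tau_*\ge\theta^2/2$. The bounds $\Psi(q)\le q^2I$ and $\Phi(q)\ge q^2/4$ give $\tau_*\le4I$.

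Regard the $W_i$ as the columns of $A$, with $M=d(d+1)/2$. By Proposition \ref{pr:entropy}, Theorem \ref{th:general} applies with $\Theta=\Psi/\tau$. This proves (ii). The upper bound in (i) is Markov's inequality.

For the lower bound, we first check that $\tau_*(\kappa')<\tau$ for $\kappa'$ near $\kappa$. For fixed $q<1$, the measures $\nu_q$ depend weakly continuously on $\kappa'$ and have uniformly bounded supports and densities. Hence $\Psi_{\kappa'}(q)\to\Psi_\kappa(q)$ as $\kappa'\to\kappa$. For $q=1$ this follows from \eqref{eq:I}. By monotonicity, the convergence is uniform in $q$. Choose $q_0>0$ with $4\tau_*(\kappa)\Phi(q_0)/q_0^2<\tau$. Uniform convergence controls the ratio in \eqref{eq:taustar} on $[q_0,1]$. On $(0,q_0]$ the ratio is at most $4\Psi_{\kappa'}(q_0)/q_0^2$, whose limit is less than $\tau$.

Fix such a $\kappa'<\kappa$. Take $\delta>0$ so small that
$$(1-\delta)\tau>\tau_*(\kappa'),\qquad(1+\delta/4)\kappa'+3\sqrt\delta\le\kappa.$$
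Apply Theorem \ref{th:general}(i), with $\varepsilon=\delta/4$, to the first $n_1=n-\lceil\delta n\rceil$ matrices. Whp, at least $2^{n_1-2}\gamma(K_{\kappa'})$ of their signings satisfy
$$n^{-1/2}\sum_{i\le n_1}\sigma_iW_i\in(1+\delta/4)K_{\kappa'}+B_\sigma,\qquad|B_\sigma|\le\delta\sqrt n/4.$$
Condition on these matrices. By Proposition \ref{pr:repair} and $\|\cdot\|_p\le\|\cdot\|_\infty$, each such signing extends to one counted by $Z$ with probability $1-o(1)$. By Markov's inequality, whp at least half of them extend. Thus whp $Z\ge2^{n_1-3}\gamma(K_{\kappa'})$. Let $\delta\downarrow0$ and then $\kappa'\uparrow\kappa$.
\end{proof}

\subsection{Auxiliary lemmas, proofs of propositions and of Theorem \ref{th:general}}\label{ss:prop}

\begin{proof}[Proof of Proposition \ref{pr:entropy}]
The set $\{\mu:\|x\|_{L^p(\mu)}\le\kappa\}$ is weakly closed. Apply the upper bound of Lemma \ref{le:ldp} to this set, and the lower bound to slight contractions of $\nu$. By Lemma \ref{le:eq}, we get $d^{-2}\log\gamma(K_\kappa)\to-I$, which is the case $q=1$. The case $q=0$ is trivial.

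Since the minimizer is unique, the upper bound also shows that $\hat\mu_X\to\nu$ in probability for $X\sim\gamma(\,\cdot\mid K_\kappa)$. The Gaussian correlation inequality \cite{Roy14} gives $\PP(\|X\|_\infty\le3)\ge\gamma(\|W\|_\infty\le3)\to1$.

Fix $0<q<1$, let $Y=\sqrt qX+\sqrt{1-q}N$, and let $g(y)=f_{1-q}(\sqrt q\,y)$ be its density. By asymptotic freeness \cite[Section 5.4]{AGZ10} and the norm bound, $\hat\mu_Y\to\nu_q$ in probability in the quadratic Wasserstein distance $\mathcal W_2$. So for $\delta\in(0,1)$, the set
$$\mathcal B=\{y:\mathcal W_2(\hat\mu_y,\nu_q)\le\delta\}$$
satisfies $\int_{\mathcal B}g\,\dd\gamma\to1$.

The function $g$ is invariant under orthogonal conjugation. Two diagonal matrices in $\mathcal B$ with ordered entries have Euclidean norms $O(d)$ and distance $O(\delta d)$. By \eqref{eq:ft}, the oscillation of $\log g$ on $\mathcal B$ is thus $O(\delta d^2)$. Consequently,
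$$\log g=-\log\gamma(\mathcal B)+O(\delta d^2)+o(1)\quad\text{on }\mathcal B.$$
By Lemma \ref{le:ldp} and lower semicontinuity of $\cI$, the quantity $-d^{-2}\log\gamma(\mathcal B)$ tends to $\cI(\nu_q)$ as $d\to\infty$ and then $\delta\downarrow0$. Hence $d^{-2}\log g(Y)\to\Psi(q)$ in probability. By \eqref{eq:ft} again, $|\log g(y)|\le C(d^2+|y|^2)$ everywhere. Since $\E|Y|^4=O(d^4)$ by \eqref{eq:conc}, the expectations converge too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:repair}]
Write $B=|B|e$ with $|e|=1$, and $W_i=g_ie+W_i^\perp$ with $W_i^\perp$ orthogonal to $e$. Whp $\sum_{i\le k}|g_i|\ge k/2\ge\sqrt n|B|$. Flipping one sign at a time moves $\sum\sigma_ig_i$ from $-\sum|g_i|$ to $\sum|g_i|$. So there is a signing, depending only on $(g_i)$, with
$$\Big|\sqrt n|B|+\sum_{i\le k}\sigma_ig_i\Big|\le\max_i|g_i|.$$
Given $(g_i)$, the sum $\sum\sigma_iW_i^\perp$ has the law of $\sqrt k(W-\langle W,e\rangle e)$ with $W\sim\gamma$. Since $\|e\|_\infty\le\sqrt{2/d}$, the norm in question is whp at most $2\sqrt\delta+o(1)$.
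\end{proof}

We turn to Theorem \ref{th:general}. Let $A_t\in\R^{M\times n}$, $V_b\in\R^M$ and $Y_h\in\R^n$ be independent standard Brownian motions under $\PP$. For $t+b<1$, put $X_\sigma=A_t\sigma/\sqrt n+V_b$ and
$$
\ell_\sigma=2^{-n}f_{1-t-b}(X_\sigma)\,e^{\sigma\cdot Y_h-nh/2},\qquad
L(t,b,h)=\sum_{\sigma\in\{\pm1\}^n}\ell_\sigma.
$$
Since $|\sigma|^2=n$, each $\ell_\sigma$ is a martingale in each of the three times, with mean $2^{-n}$.

Define the planted law $\sP$ of a signing $\sigma^*$ and of the paths up to $(t,b,h)$ by $\sP(\sigma^*=\sigma,\mathcal G)=\E[\ell_\sigma\mathbf 1_{\mathcal G}]$. These laws are consistent as the times increase. Under $\sP$ the paths have density $L$, and given the paths $\sigma^*$ has law $\ell_\sigma/L$. We write $\sE$ for the expectation under $\sP$, and $\langle\cdot\rangle$ for averages over independent samples $\sigma,\sigma'$ from $\ell_\sigma/L$. Set
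$$
F(t,b,h)=\frac1n\sE\log L,\qquad m=\langle\sigma\rangle,\qquad
\sq(t,b,h)=\frac1n\sE|m|^2,
$$
and $u_\sigma=\nabla\log f_{1-t-b}(X_\sigma)$.

By \eqref{eq:ft}, the functions $F$ and $\sq$ are $C^1$. Since $m$ is a conditional expectation of $\sigma^*$, the function $\sq$ is nondecreasing in $b$ and $h$, with values in $[0,1]$. It\^o's formula for $L\log L$ gives
\begin{equation}\label{eq:der}
\partial_hF=\tfrac12\sq,\qquad\partial_bF=\tfrac12\sE\langle U\rangle\ge0,\qquad\partial_tF=\tfrac12\sE\langle UR\rangle,
\end{equation}
where $U=u_\sigma\cdot u_{\sigma'}/n$ and $R=\sigma\cdot\sigma'/n$. At $t=0$ the sum $L$ factorizes, and
\begin{equation}\label{eq:init}
F(0,b,h)=D_K(b)/n+\psi(h).
\end{equation}

\begin{lemma}\label{le:hj}
Fix $\rho<1$ and $H<\infty$. Uniformly for $t+b\le\rho$ and $h\le H$,
$$\partial_bF\le C,\qquad\Var_{\sP}\log L\le Cn,\qquad\int_0^H|\partial_tF-\sq\,\partial_bF|\,\dd h\le Cn^{-1/6},$$
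where $C$ depends only on $\rho$, $H$ and $C_0$.
\end{lemma}

\begin{lemma}\label{le:interp}
For $0<\rho<1$ and $r_0\ge0$,
\begin{align}
\limsup_{n\to\infty}F(\rho,0,0)&\le\max_{0\le q\le1}\{\Theta(q)-\Phi(q)\},\label{eq:up}\\
\liminf_{n\to\infty}F(\rho,0,0)&\ge\min_{0\le q\le1}\{\Theta(q)-r_0q/2\}+\psi(\rho r_0).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:general}]
In this proof $L=L(\rho,0,0)$, which is a function of $A_\rho$.

(i) Since $\gamma(K)\ge e^{-O(n)}$, we can fix $\rho\in(\frac12,1)$ such that $\rho^{-1/2}\le1+\varepsilon$ and, for large $n$,
$$\exp\Big(-\frac{\varepsilon^2n}{32(1-\rho)}\Big)\le\frac{\gamma(K)}4.$$
Let $\mathcal G=\{L\ge\frac12\}$. Then $\sP(\mathcal G^c)=\E[L\mathbf 1_{\mathcal G^c}]\le\frac12$. By \eqref{eq:up}, the relative entropy $nF(\rho,0,0)$ is $o(n)$. The entropy inequality
$$\sP(\mathcal G)\log\frac1{\PP(\mathcal G)}\le nF(\rho,0,0)+\log2$$
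therefore gives $\PP(\mathcal G)\ge e^{-o(n)}$.

On $\mathcal G$, the numbers $\gamma(K)f_{1-\rho}(X_\sigma)\in[0,1]$ add up to at least $2^{n-1}\gamma(K)$. If $\dist(X_\sigma,K)>\varepsilon\sqrt n/4$, a separating hyperplane shows that the corresponding number is at most $\gamma(K)/4$. So on $\mathcal G$, at least $2^{n-2}\gamma(K)$ signings satisfy $\dist(X_\sigma,K)\le\varepsilon\sqrt n/4$.

By \eqref{eq:conc}, whp under $\PP$ the matrix $A_\rho$ is within Hilbert--Schmidt distance $\varepsilon\sqrt n/4$ of $\mathcal G$. Such a change moves each $X_\sigma$ by at most $\varepsilon\sqrt n/4$. Taking $A=A_\rho/\sqrt\rho$ proves (i).

(ii) By continuity, $\Theta(q_0)>\Phi(q_0)$ for some $q_0\in(0,1)$. Let $r_0/2\ge0$ be a subgradient of the convex function $\Theta$ at $q_0$. As $\psi'\le\frac12$, the right side of \eqref{eq:low} is at least
$$\Theta(q_0)-\Phi(q_0)-(1-\rho)r_0/2=:3c_1.$$
Fix $\rho<1$ with $c_1>0$. This lower bound remains valid when $\Theta$ is increased.

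Under $\sP$, given $\sigma^*$, the restriction of $A_\rho$ to the orthogonal complement of $\sigma^*$ has its original Gaussian law. The vector $X_{\sigma^*}$ is symmetric and obeys \eqref{eq:conc} with $v=1$. Hence whp $\|A_\rho\|_{\rm op}\le C_1\sqrt n$, where $C_1$ depends only on $C_0$. By Lemma \ref{le:hj}, the event
$$\mathcal G=\{\log L\ge2c_1n,\ \|A_\rho\|_{\rm op}\le C_1\sqrt n\}$$
has $\sP$-probability at least $\frac12$ for large $n$. It is invariant under sign changes of columns, so the same holds given $\sigma^*$.

By \eqref{eq:ft}, $|\nabla\log L|\le\max_\sigma|u_\sigma|\le\|A_\rho\|_{\rm op}/(1-\rho)$. So there is $\delta=\delta(c_1,C_1,\rho)>0$ such that $\log L>c_1n$ within distance $\delta\sqrt n$ of $\mathcal G$. Applying \eqref{eq:conc} given $\sigma^*$ yields $\sP(L\le e^{c_1n})\le2e^{-\delta^2n/4}$.

Take $A=A_1$, and let $Z_K$ be the number of signings in question. Then $\E[Z_K\mid A_\rho]=2^n\gamma(K)L$, and so
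$$\E\big[Z_K\mathbf 1_{\{L\le e^{c_1n}\}}\big]\le2^n\gamma(K)\cdot2e^{-\delta^2n/4}.$$
Since $\PP(L>e^{c_1n})\le e^{-c_1n}$, Markov's inequality proves (ii) with $c=\delta^2/8$.
\end{proof}

\subsection{Proofs of auxiliary lemmas}\label{ss:lem}

\begin{proof}[Proof of Lemma \ref{le:hj}]
Under $\sP$, the vector $X_{\sigma^*}$ is symmetric and obeys \eqref{eq:conc} with $v=1$. By \eqref{eq:ft},
$$\sE\langle U^2\rangle\le n^{-2}\sE\langle|u_\sigma|^4\rangle=n^{-2}\sE|u_{\sigma^*}|^4\le C.$$
This bounds $\partial_bF$. By \eqref{eq:der} it also gives
\begin{equation}\label{eq:cs}
|\partial_tF-\sq\,\partial_bF|\le C\big(\sE\langle(R-\sq)^2\rangle\big)^{1/2}.
\end{equation}

Given $\sigma^*$, the triple $(A_t,V_b,Y_h)$ obeys \eqref{eq:conc} with $v=\max\{1,h\}$. The squared gradient of $\log L$ in these variables is at most $2\langle|u_\sigma|^2\rangle+n$. The conditional law of $L$ does not depend on $\sigma^*$, as one sees by changing the signs of columns of $A_t$ and of the matching coordinates of $Y_h$. Thus $\Var_\sP\log L\le Cn$.

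Now fix $t,b$ and let $h$ vary. By Girsanov's theorem, $B_h=Y_h-\int_0^hm$ is a Brownian motion under $\sP$. Let $\Gamma=\langle\sigma\sigma^T\rangle-mm^T$. It\^o's formula gives
\begin{equation}\label{eq:filter}
\dd\log L=m\cdot\dd B+\tfrac12|m|^2\dd h,\qquad\dd m=\Gamma\,\dd B,\qquad\partial_h\sq=\frac1n\sE\|\Gamma\|_\HS^2.
\end{equation}
We have $\langle R\rangle=|m|^2/n$, and
\begin{equation}\label{eq:thermal}
\sE\langle(R-\langle R\rangle)^2\rangle=\frac1{n^2}\sum_{i,j}\sE\big[\langle\sigma_i\sigma_j\rangle^2-m_i^2m_j^2\big]\le\frac2n\sE\|\Gamma\|_\HS\le2\Big(\frac{\partial_h\sq}n\Big)^{1/2}.
\end{equation}
For $h\le h'\le h+\delta$ with $\delta\le1$, the martingale property gives
$$\big\||m_{h'}|^2-|m_h|^2\big\|_{L^2}\le2n\big(\sq(h+\delta)-\sq(h)\big)^{1/2}.$$
Integrating the first identity of \eqref{eq:filter}, we get
$$\Big\|\frac2{n\delta}\log\frac{L(h+\delta)}{L(h)}-\frac{|m_h|^2}n\Big\|_{L^2}\le2\big(\sq(h+\delta)-\sq(h)\big)^{1/2}+\frac2{\sqrt{n\delta}}.$$
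The variance bound for $\log L$ then yields
$$\Var_\sP\langle R\rangle\le C\Big(\frac1{n\delta^2}+\sq(h+\delta)-\sq(h)\Big).$$
Take $\delta=n^{-1/3}$, add \eqref{eq:thermal} and integrate in $h$. Since $\sq$ is monotone with values in $[0,1]$, we obtain $\int_0^H\sE\langle(R-\sq)^2\rangle\dd h\le Cn^{-1/3}$. Now use \eqref{eq:cs}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:interp}]
Fix $0<\eta<1-\rho$ and a nondecreasing $C^1$ function $r:[0,1]\to[0,\infty)$. For $(b_0,h_0)\in(0,\eta)^2$ and $0\le v\le\rho$, solve
$$\dot b_v=q_v,\qquad\dot h_v=r(q_v),\qquad\text{where }q_v=\sq(\rho-v,b_v,h_v).$$
The solution stays in the region $t+b\le\rho+\eta$, $h\le1+r(1)$. The vector field has divergence $\partial_b\sq+r'(\sq)\partial_h\sq\ge0$. So at each time the flow is injective with Jacobian at least one.

By Lemma \ref{le:hj} and a change of variables, the integral of $|\partial_tF-\sq\,\partial_bF|$ along the path has average $O(\eta^{-2}n^{-1/6})$ over $(b_0,h_0)$. Choose a starting point for which this integral is $o(1)$. By \eqref{eq:der},
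$$\frac{\dd}{\dd v}F(\rho-v,b_v,h_v)=-(\partial_tF-\sq\,\partial_bF)+\tfrac12q_vr(q_v).$$
The convergence $D_K/n\to\Theta$ is uniform, by monotonicity. The derivatives $\partial_bF$ and $\partial_hF$ are bounded. With $\bar q=\int_0^\rho q_v\dd v$, formula \eqref{eq:init} therefore gives
\begin{equation}\label{eq:sum}
F(\rho,0,0)=\Theta(\bar q)+\psi\Big(\int_0^\rho r(q_v)\dd v\Big)-\frac12\int_0^\rho q_vr(q_v)\dd v+o(1),
\end{equation}
where the error vanishes as $n\to\infty$ and then $\eta\downarrow0$. The choice $r\equiv r_0$ proves \eqref{eq:low}.

For \eqref{eq:up}, fix $\alpha\in(0,1)$ and take $r(q)=(2\psi')^{-1}(\alpha q)$. Then
$$\tfrac12qr(q)-\psi(r(q))\ge\Phi(\alpha q).$$
Put $q_v=0$ for $\rho<v\le1$. Jensen's inequality on $[0,1]$, first for $\psi$ and then for $\Phi$, bounds the right side of \eqref{eq:sum} by
$$\Theta(\bar q)-\int_0^1\Phi(\alpha q_v)\dd v+o(1)\le\Theta(\bar q)-\Phi(\alpha\bar q)+o(1).$$
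Let $\alpha\uparrow1$ and use the uniform continuity of $\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:decay}]
We use the Poincar\'e inequality to improve the decay of Fisher information, as in \cite{FIL16}. Take $t=h=0$, and put $u_b=\nabla\log f_{1-b}(V_b)$ and $j(b)=\sE|u_b|^2$. By \eqref{eq:der} and \eqref{eq:init}, $D_K'=j/2$ on $(0,1)$.

Under $\sP$ we have $\dd V=u\,\dd b+\dd B$ for a Brownian motion $B$, and It\^o's formula gives $\dd u=\nabla^2\log f_{1-b}(V)\,\dd B$. The vector $u_b$ is centered by symmetry, and the law of $V_b$ obeys \eqref{eq:conc} with $v=b$. Hence
$$j'(b)=\sE\|\nabla^2\log f_{1-b}(V_b)\|_\HS^2\ge j(b)/b.$$
So $D_K'(b)/b$ is nonnegative and nondecreasing. As $D_K(0)=0$, this gives both claims on $[0,1)$. They extend to $[0,1]$ because $D_K(b)\le D_K(1)$ by data processing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:phi}]
Let $Y=r+\sqrt rN$. Formulas \eqref{eq:der} and \eqref{eq:filter}, with $n=1$ and $t=b=0$, give
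$$2\psi'(r)=\E\tanh^2Y,\qquad2\psi''(r)=\E(1-\tanh^2Y)^2\in(0,1].$$
This proves the claim on $2\psi'$, and shows that $\psi(r)\le r^2/4$ and $\psi''(0)=\frac12$. It follows that $\Phi(q)\ge q^2/4$, that $\Phi(q)\sim q^2/4$, and that $\Phi'(q)=\frac12(2\psi')^{-1}(q)\to\infty$.

Next, $\log(1+x^2)\le x$ for $x\ge0$, so
$$0\le\psi(r)-\frac r2+\log2=\E\log(1+e^{-2Y})\le\E e^{-Y}=e^{-r/2}.$$
Thus $\Phi(1)=\log2$. Being convex, finite and lower semicontinuous, $\Phi$ is continuous on $[0,1]$. The choice $r=2\log(1/\varepsilon)$ gives
$$\log2-\Phi(1-\varepsilon)\le\varepsilon\Big(1+\log\frac1\varepsilon\Big)\le3e^{-2/3}\varepsilon^{2/3}\le1.55\,\varepsilon^{2/3}.\qedhere$$
\end{proof}

\section{Satisfiability threshold}\label{se:sat}

Throughout this section, $a=1-s$ and $\varepsilon=1-q$. The positive part of Theorem \ref{th:sat} rests on the following inequality, which is proved in Section \ref{ss:tech}.

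\begin{proposition}\label{pr:ineq}
Let $p=\infty$. If $\kappa\le1/16$, or if $\kappa$ is sufficiently close to $2$, then $\Psi\le\tau_1\Phi$ on $[0,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:sat}]
If $\tau_*=\tau_1$, the bound is sharp by Theorem \ref{th:count}(i). If $\tau_*>\tau_1$, Theorem \ref{th:count}(ii) gives one $c>0$ such that whp
$$Z\le\exp\big\{d^2\big((\tau-\tau_1)\log2-c+o(1)\big)\big\}$$
for every $\tau$ near $\tau_1$. The right side tends to zero for $\tau<\tau_1+c/\log2$.

(i) The first assertion follows from Proposition \ref{pr:ineq}. For the second, $\tau_*\ge s^4/2$, and $s^4/2>\tau_1$ exactly when $I/s^4<\frac12\log2=0.3465\ldots$. The function $I/s^4=\frac14\sum_{k\ge3}s^{k-4}/k$ is convex in $s$. It is less than $0.346$ at both $\kappa=0.72$ and $\kappa=1.65$.

(ii) For $1\le p<\infty$, the density of $\nu$ is bounded, apart from a logarithmic singularity when $p=1$. By Lemma \ref{le:free}(ii), $\Psi'$ is bounded near $1$. But $\Phi'\to\infty$ there, and $\Psi(1)=\tau_1\Phi(1)$. So $\Psi(q)>\tau_1\Phi(q)$ for $q<1$ close to $1$, and $\tau_*>\tau_1$.
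\end{proof}

\subsection{Proofs of technical results}\label{ss:tech}

The explicit form of $\nu$ enters through the next two estimates.

\begin{lemma}\label{le:edge}
Let $p=\infty$ and $\varepsilon_1=a\sqrt s/64$. For $0<q<1$,
\begin{align}
I-\Psi(q)&\ge\frac{s^3}{18}\Big(\frac{\min\{\varepsilon,\varepsilon_1\}}{a\sqrt s}\Big)^{2/3},\label{eq:edge}\\
\Psi(q)&\le\frac{2q^2s^4}{a^3\varepsilon^6}.\label{eq:bulk}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:ineq}]
By Lemma \ref{le:phi}, it suffices to verify for each $q$ one of the inequalities
$$\text{(A)}\quad\Psi(q)\le\tau_1q^2/4,\qquad\qquad\text{(B)}\quad I-\Psi(q)\ge1.55\,\tau_1\varepsilon^{2/3}.$$

\noindent\emph{(a) The case $\kappa$ close to $2$.} Here $s$ is small. We have $s^3/12\le I\le s^3/6$, and so $1.55\tau_1\le0.4s^3$. By \eqref{eq:edge},
$$I-\Psi(q)\ge\frac{s^3}{18}\min\Big\{s^{-1/3}\varepsilon^{2/3},\frac1{16}\Big\}.$$
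For small $s$, this gives (B) whenever $\varepsilon\le10^{-4}$. For $\varepsilon\ge10^{-4}$, \eqref{eq:bulk} gives $\Psi(q)\le Cq^2s^4$ with an absolute constant $C$. This implies (A) for small $s$.

\smallskip
\noindent\emph{(b) The case $\kappa\le1/16$.} Now $a\le2^{-10}$, and \eqref{eq:I} gives
\begin{equation}\label{eq:num}
\tau_1\ge1.95,\qquad1.55\,\tau_1\le\frac{1.55}{2.772}\Big(\log\frac1a-1.49\Big)\le\frac{a^{-2/3}}{33}.
\end{equation}
At $a=2^{-10}$ the last inequality reads $3.04\ldots\le3.07\ldots$, and its right side grows faster as $a$ decreases. By \eqref{eq:edge} and \eqref{eq:num}, (B) holds for $\varepsilon\le\varepsilon_1$.

Let $\beta=s^2/(1-s^2)\ge s^2/(2a)$. Integrating \eqref{eq:linear} with $\theta=s^2$ gives
$$I-\Psi(q)\ge\Lambda(\varepsilon):=\tfrac14\big(\log(1+\beta\varepsilon)-\varepsilon\big).$$
Since $\beta\varepsilon_1\le1/128$,
$$\Lambda(\varepsilon_1)\ge\frac{\varepsilon_1}4(0.996\beta-1)\ge\frac{0.99\,\varepsilon_1}{8a}\ge\frac{a^{-2/3}}{33}\varepsilon_1^{2/3}\ge1.55\,\tau_1\varepsilon_1^{2/3}.$$
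At $\varepsilon=1/5$ we have
$$\Psi(4/5)\le I-\Lambda(1/5)\le\tfrac14\big(\log(10/s^2)-1.29\big)\le0.26\le0.16\,\tau_1.$$
This is (A) at $q=4/5$, and Lemma \ref{le:decay} extends (A) to all $q\le4/5$. It also gives
$$\Lambda(1/5)\ge(\log2-0.16)\tau_1\ge1.55\,\tau_15^{-2/3}.$$

It remains to treat $\varepsilon_1<\varepsilon<1/5$. The function $k(x)=\log(1+\beta e^x)$ is log-concave, being the integral from $-\infty$ of a log-concave function. So $1-e^x/k(x)$ is concave. It is positive at both ends of $[\log\varepsilon_1,-\log5]$, hence log-concave on that interval. Therefore $\Lambda(e^x)e^{-2x/3}$ is log-concave there and takes its minimum at an endpoint. This proves (B) on the remaining range.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:edge}]
Write $z=\sqrt a(w+1/w)$ with $|w|<1$, and put $\varphi=sw/(1-w^2)$. The semicircle and arcsine parts of \eqref{eq:nu} give $\sqrt a\,G(z)=aw+\varphi$. At the points described in Lemma \ref{le:free}(iii), it follows that
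\begin{equation}\label{eq:param}
\begin{gathered}
\sqrt{aq}\,z_q=aw+\frac{aq}w+\varepsilon\varphi,\qquad\sqrt{aq}\,G_q(z_q)=aw+\varphi,\\
G_q(z_q)^2-z_qG_q(z_q)+1=\frac{\varphi^2}a.
\end{gathered}
\end{equation}

For \eqref{eq:edge}, take $w\in(0,1)$ and let $y=1/(1-w^2)$. Then
$$\varphi^2=s^2y(y-1),\qquad|G'(z)|=\frac{(y-1)\big(a+sy(2y-1)\big)}a.$$
Let $\varepsilon\le\varepsilon_1$ and choose $y=(a/(8s\varepsilon))^{1/3}$. Then $sy^2\ge4$, so $y\ge2$ and $a+sy(2y-1)\le\frac94sy^2$. Since $q\ge63/64$,
$$\frac q{|G'(z)|}-\varepsilon\ge\frac a{sy^2(y-1)}\Big(\frac{4q}9-\frac18\Big)\ge\frac{5a}{16sy^2(y-1)}>0.$$
So Lemma \ref{le:free}(iii) applies at $z$. Differentiating its identity shows that the left side of this display equals $1/|G_q'(z_q)|$.

As $\xi_q$ is odd, we may replace $(z_q-x)^{-1}$ in \eqref{eq:xi} by its odd part
$$\phi(x)=\frac12\Big(\frac1{z_q-x}-\frac1{z_q+x}\Big),\qquad\text{for which}\quad\int\phi^2\dd\nu_q\le\frac12|G_q'(z_q)|.$$
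By Cauchy--Schwarz and \eqref{eq:param},
$$\int\xi_q^2\dd\nu_q\ge\frac{2\varphi^4}{a^2|G_q'(z_q)|}\ge\frac{5s^3(y-1)}{8a}\ge\frac{5s^3y}{16a}=\frac5{32}s^{8/3}a^{-2/3}\varepsilon^{-1/3}.$$
Integrating the formula for $\Psi'$ gives \eqref{eq:edge} for $\varepsilon\le\varepsilon_1$, with the constant $15/256>1/18$. For larger $\varepsilon$, use that $\Psi$ is nondecreasing.

For \eqref{eq:bulk}, let $z_q$ be a real point where $\nu_q$ has positive density. Then $\Im w\ne0$, and
$$\lambda:=\frac{\Im\varphi}{\Im w}=\frac{s(1+|w|^2)}{|1-w^2|^2}>0.$$
The imaginary part of the first identity in \eqref{eq:param} gives $aq/|w|^2=a+\varepsilon\lambda$. Thus $|w|^2\le q$, and hence $|\varphi|\le s\sqrt q/\varepsilon$ and $\lambda\le2s/\varepsilon^2$. The imaginary part of the last identity gives $\xi_q\,\Im G_q=2\Re\varphi\,\Im\varphi/a$. Therefore
$$|\xi_q(z_q)|=\frac{2\sqrt{aq}\,|\Re\varphi|\,\lambda}{a(a+\lambda)}\le\frac{4qs^2}{a^{3/2}\varepsilon^3}.$$
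So $\Psi'(q)\le4qs^4/(a^3\varepsilon^6)$. Integrating from $0$ proves \eqref{eq:bulk}.
\end{proof}

\end{document}
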